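# A short proof of the low-temperature expansion for the Yang–Yang equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski proved that the solution of the Yang–Yang equation has an asymptotic expansion to all orders in even powers of the temperature. We give a short, self-contained proof. The nonlinearity at temperature $T$ is the zero-temperature nonlinearity averaged over a symmetric random shift of size $T$. A single Taylor formula at $T=0$, once averaged, then gives the whole expansion. The proof also doubles the width of the strip in the theorem, to its optimal value.

## 1. Introduction

Fix $c,h>0$. Write $y_+=\max(y,0)$ and $S_a=\{z\in\mathbb C:|\operatorname{Im}z|<a\}$, and put
$$
k(\lambda)=\frac{c}{\pi(\lambda^2+c^2)},\qquad 
\psi_T(y)=T\ln(1+e^{y/T})\quad(T>0),\qquad \psi_0(y)=y_+ .
$$
The Yang–Yang equation [1] for the one-dimensional Bose gas is
$$
\varepsilon(\lambda)=\lambda^2-h-\int_{\mathbb R}k(\lambda-\mu)\,\psi_T\bigl(-\varepsilon(\mu)\bigr)\,d\mu . \tag{1}
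$$

**Theorem.** *For each $T\ge0$, equation (1) has exactly one real solution $\varepsilon(\lambda;T)$ for which $\varepsilon(\lambda;T)-\lambda^2$ is bounded on $\mathbb R$. This solution extends holomorphically to $S_c$. There are even holomorphic functions $\varepsilon_0,\varepsilon_2,\varepsilon_4,\dots$ on $S_c$ such that, for all integers $\ell,m\ge0$ and all $0<a<c$,*
$$
\sup_{\lambda\in S_a}\Bigl|\partial_\lambda^m\Bigl(\varepsilon(\lambda;T)-\sum_{j=0}^{\ell}\varepsilon_{2j}(\lambda)\,T^{2j}\Bigr)\Bigr|\le C\,T^{2\ell+2}\qquad(0\le T\le1),
$$
*where $C$ depends only on $c,h,a,\ell,m$.*

### Previous results

Yang and Yang [1] constructed the solution by monotone iteration. The low-temperature coefficients have often been computed by substituting an assumed expansion into (1); see [2, Appendix A], [3, §3.2] and the recent review [4, §8.2].

Kozlowski [5] proved that the expansion exists. His main theorem is the statement above with $S_{c/2}$ in place of $S_c$ and with $a<c/2$. His is the only complete proof that I know of. The later rigorous works [6, 7] treat the related equations of the XXZ chain.

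The proof in [5] has four parts.

1. It bounds the positive zero $\hat q(T)$ of $\varepsilon(\cdot\,;T)$ uniformly in $T$.
2. It solves a free-boundary problem at $T=0$. This uses Fredholm determinants, resolvent kernels on intervals of variable length, and a positivity lemma for those kernels.
3. It inverts $\varepsilon(\cdot\,;T)$ near $\hat q(T)$, uniformly in $T$, by the Bloch–Landau theorem, and splits the integral in (1) into several regions.
4. It runs an induction that expands $\varepsilon$, its local inverse and $\hat q(T)$ together.

### What is new

The main contribution is a simpler proof, in three steps.

- One contraction, uniform down to $T=0$, gives existence, uniqueness and the zero-temperature limit (§3).
- The zero-temperature nonlinearity has a Taylor formula whose remainder bound holds globally (§4).
- Averaging that formula turns (1) into a polynomial recursion in $T^2$ (§5).

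The zero $\hat q(T)$ and the local inverse of $\varepsilon(\cdot\,;T)$ never appear. We need no Fredholm theory and no splitting of the thermal integral. The tools are the contraction principle, the Neumann series, Rouché's theorem and Cauchy's inequalities. The extension from $S_{c/2}$ to $S_c$ costs nothing, and §6 shows that no wider strip is possible.

Several ingredients are classical. Viewing temperature as an average over the chemical potential underlies Sommerfeld's expansion and is known for ideal Fermi gases as Maldague's formula [8]. The exchange of derivatives in (8) is the device in Laplace's proof of Lagrange's inversion formula. Contraction arguments for such equations appear in [9, §5] and, with a $T$-dependent constant, in the uniqueness proof of [5]. That convolution preserves symmetric unimodality is Wintner's observation. We prove each of these in the form we need.

## 2. Notation

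We write $(k*g)(\lambda)=\int_{\mathbb R}k(\lambda-\mu)g(\mu)\,d\mu$, and $\|\cdot\|_\infty$ for the supremum norm on $\mathbb R$. Call a function on $\mathbb R$ *symmetric decreasing* if it is even and nonincreasing on $[0,\infty)$.

On $\mathbb R$, the kernel $k$ is a probability density. For $b>0$, the even function $k*\mathbf 1_{[-b,b]}$ has derivative $k(\lambda+b)-k(\lambda-b)\le0$ for $\lambda\ge0$. It is therefore symmetric decreasing, and
$$
\|k*\mathbf 1_{[-b,b]}\|_\infty=\theta(b):=\tfrac2\pi\arctan(b/c)<1. \tag{2}
$$

Fix $0<a<c$. Let $B$ be the real Banach algebra of bounded even holomorphic functions on $S_a$ that are real on $\mathbb R$, with norm $\|f\|=\sup_{S_a}|f|$. For $|y|<c$ we have
$$
|k(x+iy)|\le \frac{c}{\pi(x^2+c^2-y^2)} .
$$
Hence, with $A=c/\sqrt{c^2-a^2}$, every bounded even measurable $g:\mathbb R\to\mathbb R$ satisfies
$$
k*g\in B,\qquad \|k*g\|\le A\|g\|_\infty . \tag{3}
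$$
For elements of $B$, the symbol $O(T^n)$ refers to the norm $\|\cdot\|$ and to the range $0\le T\le1$.

## 3. A uniform contraction

In terms of $u=\lambda^2-\varepsilon$, equation (1) reads
$$
u=\Phi_T(u):=h+k*\psi_T\bigl(u(\mu)-\mu^2\bigr).
$$

**Lemma 1.** *For each $T\ge0$, the map $\Phi_T$ has a unique bounded real fixed point $u_T$. It belongs to $B$, and $u_T-u_0=O(T)$. The function $\varepsilon_0=\lambda^2-u_0$ is increasing on $[0,\infty)$ and has a simple zero $q>0$.*

*Proof.* For every $T\ge0$,
$$
0\le\psi_T(y)-y_+\le T\ln2 . \tag{4}
$$
Moreover $\psi_T$ is $1$-Lipschitz on $\mathbb R$ and $\frac12$-Lipschitz on $(-\infty,0]$.

Fix $T_1\ge1$. Since $(1-\theta(R))R^2\sim 2cR/\pi$ as $R\to\infty$, every large $R$ satisfies
$$
h+T_1\ln2+\theta(R)R^2\le R^2 .
$$
Let $U_R$ be the set of measurable functions $u:\mathbb R\to[0,R^2]$, which is complete for $\|\cdot\|_\infty$. If $u\in U_R$, then $u(\mu)-\mu^2$ is at most $R^2$ everywhere and is negative outside $[-R,R]$. So for $T\le T_1$, (2) and (4) give $h\le\Phi_T(u)\le R^2$. For $u,v\in U_R$, the Lipschitz bounds give
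$$
|\Phi_T(u)-\Phi_T(v)|\le \|u-v\|_\infty\; k*\tfrac12\bigl(1+\mathbf 1_{[-R,R]}\bigr)\le\kappa\,\|u-v\|_\infty,
\qquad \kappa=\tfrac{1+\theta(R)}2<1 .
$$
Thus $\Phi_T$ has exactly one fixed point $u_T$ in $U_R$. Any bounded fixed point is at least $h$, so it lies in $U_R$ for large $R$. This proves uniqueness. By uniqueness $u_T$ is even, and by (3) it lies in $B$.

The contraction estimate and (4) give
$$
\|u_T-u_0\|_\infty\le\kappa\|u_T-u_0\|_\infty+T\ln2 ,
$$
so $\|u_T-u_0\|_\infty\le T\ln 2/(1-\kappa)$. Applying (3) and (4) to $\Phi_T(u_T)-\Phi_0(u_0)$ now yields
$$
\|u_T-u_0\|\le A\bigl(\|u_T-u_0\|_\infty+T\ln2\bigr)=O(T).
$$

Finally, if $u\in U_R$ is symmetric decreasing, then so is $g=(u-\mu^2)_+$. Hence $g=\int_0^\infty\mathbf 1_{\{g>y\}}\,dy$ is a superposition of indicators of symmetric intervals, and by §2 the function $\Phi_0(u)=h+k*g$ is symmetric decreasing. The same then holds for $u_0=\lim_n\Phi_0^n(0)$. Therefore $\varepsilon_0'(\lambda)\ge2\lambda$ for $\lambda\ge0$. Since $\varepsilon_0(0)\le-h<0$, the last assertion follows. ∎

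## 4. A Taylor formula at zero temperature

Define $F:B\to B$ by
$$
F(v)=k*(v-\varepsilon_0)_+ .
$$

**Lemma 2.** *There are bounded linear operators $L_1,L_2,\dots$ on $B$, with $L_1f=k*(\mathbf 1_{[-q,q]}f)$, such that for every $N\ge1$*
$$
\Bigl\|F(v)-F(0)-\sum_{n=1}^{N-1}L_n(v^n)\Bigr\|\le C_N\|v\|^N\qquad\text{for all }v\in B. \tag{5}
$$

*Proof.* Choose $0<r<\min(q,a,c-a)$ so that $q$ is the only zero of $\varepsilon_0$ in the closure of the disc $D=\{|z-q|<r\}$. Put $\rho=\frac12\min_{\partial D}|\varepsilon_0|>0$.

Fix $g\in B$ with $\|g\|\le1$, and let $s,t$ be complex with $|s|,|t|<\rho$. By Rouché's theorem, the even function
$$
G=s+tg-\varepsilon_0
$$
has exactly one zero $x=x(s,t)$ in $D$. This zero is simple, so it depends holomorphically on $(s,t)$. For $f\in B$ and $\lambda\in S_a$, set
$$
J_f(s,t)=\int_{-x}^{x}k(\lambda-\mu)\,f(\mu)\,G(\mu)\,d\mu ,
$$
where the path is the straight segment and we suppress $\lambda$ from the notation. On the segment $|\mu|<q+r$ and $|\operatorname{Im}\mu|<r$. In particular $\mu\in S_a$ and $\lambda-\mu\in S_{a+r}$, with $a+r<c$. Hence $J_f$ is holomorphic in $(\lambda,s,t)$, even in $\lambda$, and
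$$
|J_f(s,t)|\le M\|f\| \tag{6}
$$
with $M$ independent of $f,g,\lambda,s,t$. We need two properties of $J_f$.

First, let $s,t$ be real. Since $\varepsilon_0$ is increasing on $[0,\infty)$, we have $\varepsilon_0\le-2\rho$ on $[0,q-r]$ and $\varepsilon_0\ge2\rho$ on $[q+r,\infty)$. So $G$ is positive on the first interval and negative on the second. It follows that $x$ is real and that $\{\mu\in\mathbb R:G(\mu)>0\}=(-x,x)$. Thus $J_f$ is real for real $\lambda,s,t$, and
$$
J_1(0,t)=F(tg)\qquad(-\rho<t<\rho). \tag{7}
$$

Second, $G(\pm x)=0$, so differentiating $J_f$ produces no boundary terms:
$$
\partial_tJ_f=\int_{-x}^xk(\lambda-\mu)f(\mu)g(\mu)\,d\mu=\partial_sJ_{fg}.
\qquad\text{Hence}\qquad \partial_t^nJ_1=\partial_s^nJ_{g^n}. \tag{8}
$$

Now define
$$
L_nf=\frac1{n!}\,\partial_s^nJ_f(0,0).
$$
This is linear in $f$. It does not depend on $g$, because $J_f(s,0)$ does not. For $n=1$ it is the operator in the statement. By (6) and Cauchy's inequalities, $L_nf\in B$ and $\|L_nf\|\le M\rho^{-n}\|f\|$.

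By (7) and (8), the Taylor series of $J_1(0,t)$ reads $F(tg)=F(0)+\sum_{n\ge1}t^nL_n(g^n)$. Since $g$ was arbitrary,
$$
F(v)=F(0)+\sum_{n\ge1}L_n(v^n)\qquad\text{whenever }\|v\|<\rho .
$$
If $\|v\|\le\rho/2$, the left side of (5) is therefore at most $2M(\|v\|/\rho)^N$. If $\|v\|>\rho/2$, we bound each term separately. By (3) we have $\|F(v)-F(0)\|\le A\|v\|$, and also $\|L_n(v^n)\|\le M(\|v\|/\rho)^n$ for $n<N$. In this range each of these is at most a constant times $\|v\|^N$. ∎

## 5. Proof of the theorem

Existence, uniqueness and holomorphy follow from Lemma 1, since $a<c$ was arbitrary. It remains to expand
$$
w=u_T-u_0=\varepsilon_0-\varepsilon(\cdot\,;T).
$$

**Averaging.** Let $X$ be a logistic random variable, that is, $\mathbb P(X>\xi)=1/(1+e^{\xi})$. Its law is symmetric and all its moments are finite. For $T>0$ and real $y$,
$$
\mathbb E\,(y+TX)_+=\int_0^\infty\frac{d\sigma}{1+e^{(\sigma-y)/T}}=\psi_T(y).
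$$
Subtract the equations $u_T=\Phi_T(u_T)$ and $u_0=\Phi_0(u_0)$, and note that $u_T-\mu^2=w-\varepsilon_0$. By Fubini's theorem, at every point of $S_a$,
$$
w=\mathbb E\,F(w+TX)-F(0). \tag{9}
$$

Lemma 1 gives $\|w+TX\|\le T(C+|X|)$. Since (5) holds for all $v\in B$, we may apply it to $v=w+TX$ and take expectations. The remainder is $O(T^N)$, because $\mathbb E(C+|X|)^N<\infty$. The odd moments of $X$ vanish, so $\mathbb E(w+TX)^n=P_n(w,T^2)$, where
$$
P_n(w,\tau)=\sum_{0\le j\le n/2}\binom n{2j}\,\mathbb E[X^{2j}]\;\tau^jw^{n-2j}.
$$
In particular $P_1=w$. For every $N\ge2$, equation (9) thus becomes
$$
(1-L_1)\,w=\sum_{n=2}^{N-1}L_nP_n(w,T^2)+O(T^N). \tag{10}
$$
By (2) and (3), for $j\ge1$ we have
$$
\|L_1^jf\|\le A\|L_1^{j-1}f\|_\infty\le A\,\theta(q)^{j-1}\|f\| .
$$
So $1-L_1$ has the bounded inverse $\sum_{j\ge0}L_1^j$ on $B$.

**Induction.** We claim that for every $\ell\ge0$ there is a polynomial $p_\ell$ of degree at most $\ell$, with coefficients in $B$ and $p_\ell(0)=0$, such that
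$$
w=p_\ell(T^2)+O(T^{2\ell+2}). \tag{11}
$$
For $N=2$ the sum in (10) is empty, so $w=O(T^2)$. This is (11) with $p_0=0$.

Assume (11) for some $\ell$. For $n\ge2$, each monomial of $P_n$ that contains $w$ has total degree at least two in $(w,\tau)$. Since $w$, $p_\ell(T^2)$ and $T^2$ are all $O(T^2)$, it follows that
$$
\bigl\|P_n(w,T^2)-P_n(p_\ell(T^2),T^2)\bigr\|\le CT^2\,\|w-p_\ell(T^2)\|=O(T^{2\ell+4}).
$$
Taking $N=2\ell+4$ in (10) gives
$$
w=(1-L_1)^{-1}\sum_{n=2}^{2\ell+3}L_nP_n\bigl(p_\ell(T^2),T^2\bigr)+O(T^{2\ell+4}). \tag{12}
$$
The main term is a polynomial in $T^2$ with coefficients in $B$ and no constant term. Its truncation at degree $\ell+1$ is the required $p_{\ell+1}$. This proves (11).

**Conclusion.** For $1\le j\le\ell$, let $-\varepsilon_{2j}$ be the coefficient of $\tau^j$ in $p_\ell(\tau)$. The coefficients of an asymptotic expansion are unique, so $\varepsilon_{2j}(\lambda)$ depends neither on $\ell$ nor on $a$. Hence $\varepsilon_{2j}$ is even and holomorphic on all of $S_c$, and (11) is the theorem for $m=0$. For $m\ge1$, apply the case $m=0$ on a strip $S_{a'}$ with $a<a'<c$, and use Cauchy's inequalities on discs of radius $a'-a$. ∎

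## 6. Two complements

**The coefficients.** At $t=0$ the endpoint $x$ in Lemma 2 solves $\varepsilon_0(x)=s$. So $\partial_s=\varepsilon_0'(x)^{-1}\partial_x$, and for $n\ge2$
$$
(L_nf)(\lambda)=\frac1{n!}\left[\Bigl(\frac1{\varepsilon_0'(\mu)}\frac{\partial}{\partial\mu}\Bigr)^{n-2}\,\frac{\bigl(k(\lambda-\mu)+k(\lambda+\mu)\bigr)f(\mu)}{\varepsilon_0'(\mu)}\right]_{\mu=q}.
$$
This makes (12) an explicit recursion. With $\mathbb EX^2=\pi^2/3$ and $\mathbb EX^4=7\pi^4/15$, its first two steps are
$$
(1-L_1)\,\varepsilon_2=-\frac{\pi^2}{6\,\varepsilon_0'(q)}\bigl(k(\lambda-q)+k(\lambda+q)\bigr), \tag{13}
$$
$$
(1-L_1)\,\varepsilon_4=-L_2(\varepsilon_2^2)+\pi^2L_3(\varepsilon_2)-\frac{7\pi^4}{15}L_4(1).
$$
Equation (13) agrees with the computation in [3, §3.2], where the kernel is $K=2\pi k$.

**The strip is optimal.** Evaluate (13) at $\lambda=q+i(c-\delta)$ and let $\delta\downarrow0$. Then $k(\lambda-q)\sim1/(2\pi\delta)$, while $k(\lambda+q)$ stays bounded. For real $\mu$ we have $|k(\lambda-\mu)|\le1/(\pi|q-\mu-i\delta|)$, so $|(L_1\varepsilon_2)(\lambda)|$ grows at most like $\ln(1/\delta)$. Hence $|\varepsilon_2(\lambda)|\to\infty$, and $\varepsilon_2$ has no holomorphic extension to any strip wider than $S_c$.
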